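\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\vp}{\varphi}
\newcommand{\del}{\partial}
\newcommand{\krank}{k\text{-}\operatorname{rank}}
\DeclareMathOperator{\BI}{BI}
\DeclareMathOperator{\Burch}{Burch}
\DeclareMathOperator{\syz}{syz}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Tor}{Tor}

\title[$k$ Summands Via Socle Elements]{$k$ Summands of Syzygies over Rings of Burch Index at Least Two Via Socle Elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

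\begin{document}

\begin{abstract}
DeBellevue and Miller, sharpening a theorem of Dao and Eisenbud, proved that over a local ring of depth zero and Burch index at least 2 the residue field splits off the $i$th syzygy of every nonfree module for all $i\geq 5$. Their proof passes through differential graded algebras and bar resolutions. We give a short proof that uses only exactness and minimality of the free resolution of the module. The same computation shows that the number of such summands is at least the $(i-4)$th Betti number. For Golod modules it also reaches $i=4$ and recovers their exponential bound with a different constant factor; an example shows that the constant has to be changed.
\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns the question of when the residue field $k$ of a local ring $R$ is a direct summand of the syzygies of every nonfree finitely generated module. The relevant invariant is the Burch index, $\Burch(R)$. Dao and Eisenbud \cite{DE} introduced it as a numerical refinement of the Burch rings of Dao, Kobayashi, and Takahashi \cite{DKT}.

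For rings of depth zero and Burch index at least $2$, Dao and Eisenbud found a $k$ summand in the fourth or fifth syzygy and in all syzygies from the seventh on. They also showed that the fourth syzygy may have none \cite[3.1, 3.6]{DE}. DeBellevue and Miller then obtained the sharp range \cite[Theorems A and 3.7]{DM}. Our main purpose is to give a simple proof of their theorem, which follows from Theorem~\ref{thm:general} by \ref{chu:absolute}.

\begin{introthm}[DeBellevue--Miller]\label{intro:general}
Suppose that $(R,\m,k)$ is a local or graded-local ring of depth zero and that $\Burch(R)\geq 2$. If $M$ is a nonfree finitely generated $R$-module, graded in the second case, then $k$ is a direct summand of $\syz_i^R M$ for every $i\geq 5$.
\end{introthm}

The proof in \cite{DM} is the only earlier one we know for this range. It presents the ring as $Q/I$, takes a differential graded (dg) algebra resolution of $R$ and a semifree dg module resolution of $M$ over $Q$, and forms their relative bar resolution. It exhibits cycles there, with separate formulas in even and odd degrees, and finally transfers the resulting summands to the minimal resolution.

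We work in the minimal resolution $(\bar F,\bar d)$ of $M$ from the start. Given a basis element $e\in\bar F_{i-4}$, a socle element $s$ of $R$, and $x,y\in\m$, exactness lets one solve in turn
\[
\bar dh=se,\qquad \bar du=xh,\qquad \bar dv=yh,\qquad \bar dw=yu-xv .
\]
For suitable $s,x,y$ the vector $u$ has a unit coordinate, and then a socle multiple of $w$ spans the desired summand. Both assertions come from one observation, Lemma~\ref{lem:generator}, whose proof takes two lines.

That observation is not new. It is the mechanism in the splitting criterion \cite[3.4]{DE}, which goes back to \cite[Lemma 4.1]{KV} and \cite[Proposition 3.4]{DKT}. Rao \cite[Section 2]{Rao} also uses it to follow a factored generator of $I$ through successive differentials. The expression $yu-xv$ is modeled on the Burch cycles of \cite[Section 2]{DM}, which lie in the resolution of $R$ over $Q$. Our contribution is to produce it directly in the resolution of $M$ over $R$, so that no multiplicative structure is needed to carry it there.

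Since $e$ is arbitrary, the argument also counts summands, a problem raised in \cite[Section 3]{ADDNT}. Write $\krank(N)$ for the largest $r$ such that $k^r$ is a direct summand of $N$. The next statement collects Lemma~\ref{lem:constant} and Theorems~\ref{thm:count} and~\ref{thm:golod}.

\begin{introthm}\label{intro:count}
Let $R$ and $M$ be as in Theorem~\ref{intro:general}, let $\hat R=Q/I$ be a minimal Cohen presentation, and let $c\geq 1$ be the integer attached to it in Definition~\ref{dfn:c}. Then
\[
\krank(\syz_i^RM)\geq c\,\beta^R_{i-4}(M)\qquad\text{for all } i\geq 5 .
\]
If $M$ is Golod, this also holds for $i=4$, and
\[
\krank(\syz_i^RM)\geq c\,\mu(I)^{\lfloor (i-4)/2\rfloor}\qquad\text{for all } i\geq 4 ,
\]
where $\mu(I)$ is the minimal number of generators of $I$.
\end{introthm}

The last inequality is stated in \cite[Theorem B]{DM} with $\binom b2$ in place of $c$, where $b=\Burch(R)$. We have $c\geq\binom b2$ when $b=2$, and when $I$ is a product of an ideal with the maximal ideal of $Q$. In general, however, the bound with $\binom b2$ is false: Example~\ref{exa:constant} gives a Golod module with $b=3$ whose fourth syzygy has $k$-rank $1$. Throughout, statements in \cite{DE} and \cite{DM} are cited from the arXiv versions.

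Section~\ref{sec:background} fixes definitions, and Section~\ref{sec:prelim} contains the two lemmas on which everything rests. Section~\ref{sec:general} proves Theorem~\ref{intro:general} and then the general count, and Section~\ref{sec:golod} treats Golod modules. As in \cite{DM}, we work with an arbitrary surjection $Q\to R$ of local rings, so $Q$ need not be regular. The proof of Theorem~\ref{intro:general} ends with Theorem~\ref{thm:general} and uses nothing that comes after it.

\section{Background}\label{sec:background}

\begin{chunk}\label{chu:setup}
Fix a surjection $\vp\colon(Q,\n,k)\to(R,\m,k)$ of commutative Noetherian local rings, with kernel $I$. All modules are finitely generated. We assume $0\neq I\neq\n$. Nothing is lost, since for $I=0$ the Burch index is zero by convention, and for $I=\n$ every $R$-module is free.
\end{chunk}

\begin{definition}[\cite{DE}]\label{dfn:burch}
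The \emph{Burch ideal} and \emph{Burch index} of $\vp$ are
\[
\BI(\vp)=\n I:(I:\n)\qquad\text{and}\qquad \Burch(\vp)=\dim_k\n/\BI(\vp).
\]
The ideal $I:\n$ is the preimage of $\soc R$, and it lies in $\n$ because $I\neq\n$. This and Nakayama's lemma give
\[
I+\n^2\subseteq\BI(\vp)\subseteq\n .
\]
By definition, $x\notin\BI(\vp)$ means that $sx\notin\n I$ for some $s\in I:\n$.
\end{definition}

\begin{chunk}\label{chu:krank}
For every $R$-module $N$ one has the familiar formula
\[
\krank(N)=\dim_k(\soc N+\m N)/\m N .
\]
Indeed, a summand $k^r$ lies in $\soc N$ and injects into $N/\m N$. Conversely, if a subspace $U\subseteq\soc N$ injects into $N/\m N$, then a $k$-linear retraction $N/\m N\to U$ splits the inclusion $U\subseteq N$. In particular, a minimal generator of $N$ that lies in $\soc N$ spans a direct summand isomorphic to $k$.
\end{chunk}

\begin{chunk}\label{chu:absolute}
For a local ring $R$ of depth zero, $\Burch(R)$ is the Burch index of a minimal Cohen presentation $Q\to\hat R$. Completion preserves minimal free resolutions and, by the formula in \ref{chu:krank}, it preserves $k$-rank. So results about $\vp$ yield the statements in the introduction.

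The graded-local case consists of graded modules over Noetherian $\mathbb N$- or $\mathbb N^l$-graded rings with degree zero part $k$. It follows by localizing at the homogeneous maximal ideal. This preserves minimal resolutions, the Burch index, and the dimension in \ref{chu:krank}, and the subspace and retraction there can be chosen homogeneous.
\end{chunk}

\section{Preliminaries: lifting socle elements}\label{sec:prelim}

\begin{chunk}\label{chu:lift}
Let $(\bar F,\bar d)$ be the minimal free resolution of an $R$-module $M$, so that $\syz_{j+1}^RM=\ker\bar d_j=\bar d(\bar F_{j+1})$ for $j\geq1$. Lift its matrices to $Q$ in any way. This gives maps of free $Q$-modules
\[
\cdots\xrightarrow{\ d\ }F_2\xrightarrow{\ d\ }F_1\xrightarrow{\ d\ }F_0
\qquad\text{with}\qquad d(F_j)\subseteq\n F_{j-1}.
\]
A bar denotes reduction modulo $I$, and $\equiv$ denotes congruence modulo $I$. Exactness says that if $j\geq1$ and $z\in F_j$ satisfies $dz\equiv0$, then $z\equiv dz'$ for some $z'\in F_{j+1}$.
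\end{chunk}

The first lemma recognizes minimal generators of a syzygy module.

\begin{lemma}\label{lem:generator}
For $j\geq1$, the rule $\bar z\mapsto dz$ defines an $R$-linear map
\[
\theta\colon\syz_{j+1}^RM\longrightarrow IF_{j-1}/\n IF_{j-1}.
\]
Hence if $z\in F_j$ satisfies $dz\equiv0$ and $dz\notin\n IF_{j-1}$, then $\bar z$ is a minimal generator of $\syz_{j+1}^RM$.
\end{lemma}

\begin{proof}
The map is well defined because $d(IF_j)\subseteq\n IF_{j-1}$. Its target is annihilated by $\m$, so it vanishes on $\m\syz_{j+1}^RM$.
\end{proof}

The second lemma supplies the elements to which the first will be applied.

\begin{lemma}\label{lem:chase}
Let $j\geq1$, $e\in F_j$, $s\in I:\n$, and $x,y\in\n$. There are $h\in F_{j+1}$, $u,v\in F_{j+2}$, and $w\in F_{j+3}$ such that
\[
dh\equiv se,\qquad du\equiv xh,\qquad dv\equiv yh,\qquad dw\equiv yu-xv .
\]
\end{lemma}

\begin{proof}
We check in order that each right-hand side is a cycle modulo $I$, and apply exactness. Since $s\n\subseteq I$, we have $d(se)\equiv0$, which gives $h$. Next, $d(xh)\equiv xse\equiv0$ and $d(yh)\equiv yse\equiv0$, which give $u$ and $v$. Finally $d(yu-xv)\equiv yxh-xyh=0$, which gives $w$.
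\end{proof}

\section{General case}\label{sec:general}

We keep the notation of \ref{chu:lift}.

\begin{theorem}\label{thm:general}
If $\Burch(\vp)\geq2$ and $M$ is a nonfree $R$-module, then $k$ is a direct summand of $\syz_i^RM$ for every $i\geq5$.
\end{theorem}

\begin{proof}
Choose $x,y\in\n$ with linearly independent images in $\n/\BI(\vp)$, and then $s\in I:\n$ with $sx\notin\n I$. Thus $\bar s$ is a nonzero socle element. As $F_1\neq0$ and $\bar s\bar F_j\subseteq\bar d(\bar F_{j+1})$ for $j\geq1$, no $F_j$ is zero. Set $j=i-4$, take a basis element $e\in F_j$, and let $h,u,v,w$ be as in Lemma~\ref{lem:chase}.

From $dh\equiv se$ we get $d(xh)\in sxe+\n IF_j$, so $d(xh)\notin\n IF_j$. By Lemma~\ref{lem:generator}, the element $\overline{xh}=\bar d\bar u$ is a minimal generator of $\bar d(\bar F_{j+2})$. Therefore $u\notin\n F_{j+2}$, that is, some coordinate $u_\ell$ of $u$ is a unit.

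The corresponding coordinate of $dw$ is congruent to $u_\ell y-v_\ell x$ modulo $I\subseteq\BI(\vp)$. By the choice of $x$ and $y$, it lies outside $\BI(\vp)$. So there is $t\in I:\n$ with $d(tw)\notin\n IF_{j+2}$. The element $\overline{tw}$ is in the socle of $\bar F_{j+3}$, hence is a cycle, and by Lemma~\ref{lem:generator} it is a minimal generator of $\syz_{j+4}^RM$. By \ref{chu:krank}, it spans a direct summand isomorphic to $k$.
\end{proof}

\begin{remark}
The proof shows where the two numerical hypotheses enter. Burch index at least $2$ prevents the term $v_\ell x$ from canceling $u_\ell y$ modulo $\BI(\vp)$. The condition $i\geq5$, that is $j\geq1$, makes $\overline{se}$ a boundary. If $M\neq0$ is annihilated by $\soc R$, this is true for $j=0$ as well, and the same proof gives a $k$ summand of $\syz_4^RM$.
\end{remark}

To count summands, we let $e,s,t,x,y$ vary. The following space records what the resulting elements have in common.

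\begin{definition}\label{dfn:c}
Set $W=I/\n I$, and write $[a]$ for the class of $a\in I$. Let $C\subseteq W\otimes_kW$ be the span of the tensors
\[
[ty]\otimes[sx]-[tx]\otimes[sy]\qquad\text{with } s,t\in I:\n\text{ and } x,y\in\n ,
\]
and put $c(\vp)=\dim_kC$.
\end{definition}

\begin{lemma}\label{lem:constant}
Suppose $b=\Burch(\vp)\geq2$. Then $c(\vp)\geq1$. If $\BI(\vp)=\n I:s$ for a single $s\in I:\n$, then $c(\vp)\geq\binom b2$. The latter condition holds when $Q$ is regular and $I=J\n$ for an ideal $J$.
\end{lemma}

\begin{proof}
Choose $x,y,s$ as in the proof of Theorem~\ref{thm:general}, a linear form $\lambda\colon W\to k$ with $\lambda[sx]=1$, and a lift $r\in Q$ of $\lambda[sy]$. The map $1\otimes\lambda$ sends the tensor above to $[t(y-rx)]$. This is nonzero for some $t$, because $y-rx\notin\BI(\vp)$.

If $\BI(\vp)=\n I:s$ and $x_1,\dots,x_b$ lift a basis of $\n/\BI(\vp)$, then the classes $[sx_p]$ are independent. Hence so are the tensors $[sx_q]\otimes[sx_p]-[sx_p]\otimes[sx_q]$ with $p<q$.

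Lastly, let $Q$ be regular and $I=J\n$, and take $s\in J$ of least $\n$-adic order. Comparing orders gives $\n I:s\subseteq\n^2\subseteq\BI(\vp)$, and the reverse inclusion $\BI(\vp)\subseteq\n I:s$ holds by definition.
\end{proof}

\begin{theorem}\label{thm:count}
For every $R$-module $M$ and every $i\geq5$,
\[
\krank(\syz_i^RM)\geq c(\vp)\,\beta_{i-4}^R(M).
\]
\end{theorem}

\begin{proof}
Write $V_j=F_j/\n F_j$ and identify $IF_j/\n IF_j$ with $W\otimes_kV_j$. Since $d^2\equiv0$, the map $d^2$ induces a linear map $\tau\colon V_{j+2}\to W\otimes V_j$; this is the construction of Eisenbud's operators \cite{Eis}. Let $j=i-4$, and let $\Theta$ be the composite
\[
\syz_{j+4}^RM\xrightarrow{\ \theta\ }W\otimes V_{j+2}\xrightarrow{\ 1\otimes\tau\ }W\otimes W\otimes V_j .
\]
Take any $e\in F_j$, $s,t\in I:\n$, and $x,y\in\n$, and apply Lemma~\ref{lem:chase}. Its congruences, together with $d(IF_{j+1})\subseteq\n IF_j$ and $x,y,t\in\n$, give
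\[
\tau(u)=[sx]\otimes e,\qquad \tau(v)=[sy]\otimes e,\qquad \theta(\overline{tw})=[ty]\otimes u-[tx]\otimes v .
\]
Therefore
\begin{equation}\label{eq:Theta}
\Theta(\overline{tw})=\bigl([ty]\otimes[sx]-[tx]\otimes[sy]\bigr)\otimes e .
\end{equation}
So the image under $\Theta$ of the socle of $\syz_i^RM$ contains $C\otimes V_j$. Since $\Theta$ vanishes on $\m\syz_i^RM$, the formula in \ref{chu:krank} gives the bound.
\end{proof}

\section{Golod case}\label{sec:golod}

For Golod modules, equation \eqref{eq:Theta} remains available when $j=0$. We first record the two standard consequences of the Golod property that we need.

\begin{chunk}\label{chu:golod}
A nonzero $R$-module $M$ is \emph{$\vp$-Golod} if its Poincar\'e series satisfy
\[
P_M^R(T)=\frac{P_M^Q(T)}{1-T\bigl(P_R^Q(T)-1\bigr)} .
\]
It is \emph{Golod} if its completion has this property for a minimal Cohen presentation.

Let $M$ be $\vp$-Golod. It is not free over $Q$, being annihilated by $I\neq0$. So $P_M^R(T)$ dominates $(1+T)/(1-\mu(I)T^2)$ coefficientwise, that is,
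\begin{equation}\label{eq:betti}
\beta_j^R(M)\geq\mu(I)^{\lfloor j/2\rfloor}\qquad\text{for all } j\geq0 .
\end{equation}

Moreover, the natural map $\Tor_p^Q(M,k)\to\Tor_p^R(M,k)$ is injective for all $p$. To see this, use the change of rings spectral sequence
\[
E^2_{p,q}=\Tor_p^R\bigl(M,\Tor_q^Q(R,k)\bigr)\Longrightarrow\Tor_{p+q}^Q(M,k),
\]
of which it is an edge map. Its image $E^\infty_{p,0}$ has dimension at least
\[
\beta_p^R(M)-\sum_{q\geq1}\beta_{p-q-1}^R(M)\,\beta_q^Q(R),
\]
and the Golod equality says that this number is $\beta_p^Q(M)$. For $p\leq1$ the sum is empty, so the map is then bijective.
\end{chunk}

\begin{theorem}\label{thm:golod}
If $M$ is a $\vp$-Golod module, then for every $i\geq4$,
\[
\krank(\syz_i^RM)\geq c(\vp)\,\beta_{i-4}^R(M)\geq c(\vp)\,\mu(I)^{\lfloor(i-4)/2\rfloor}.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:count} and \eqref{eq:betti}, only the first inequality for $i=4$ remains. It suffices to find, for all $e\in F_0$, $s,t\in I:\n$, and $x,y\in\n$, an element $w\in F_3$ satisfying \eqref{eq:Theta}.

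Let $(Y,\del)$ be the minimal $Q$-free resolution of $M$. By \ref{chu:golod}, a comparison map $R\otimes_QY\to\bar F$ is split injective in each degree and bijective in degrees $0$ and $1$. So we may choose the lift in \ref{chu:lift} with $F_0=Y_0$, with $F_1=Y_1$, with $Y_2$ a direct summand of $F_2$, and with $d$ extending $\del$ in these degrees. Then $\tau$ vanishes on $Y_2/\n Y_2$.

Since $IM=0$, there are $f,g\in Y_1$ with $\del f=sxe$ and $\del g=sye$. These are cycles modulo $I$, so there are $u,v\in F_2$ with $du\equiv f$ and $dv\equiv g$. As before, $\tau(u)=[sx]\otimes e$ and $\tau(v)=[sy]\otimes e$.

Since $\del(yf-xg)=0$, there is $z\in Y_2$ with $\del z=yf-xg$. Then $d(yu-xv-z)\equiv0$, so there is $w\in F_3$ with
\[
dw\equiv yu-xv-z .
\]
Minimality forces $z\in\n F_2\cap Y_2=\n Y_2$. Hence $tz$ lies in $IY_2$, and $1\otimes\tau$ annihilates its class. This gives \eqref{eq:Theta}.
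\end{proof}

We close by showing that $c(\vp)$ cannot in general be replaced by $\binom b2$. Each cycle listed in the proof of \cite[Theorem 4.2]{DM} is tested separately by the splitting criterion, but together they need not be independent modulo $\m$ times the syzygy module.

\begin{example}\label{exa:constant}
Let $Q=k[x,y,z]$ with the standard grading, and set
\[
J=(x^2,y^2,z^2),\qquad a=x^3yz,\qquad I=J^2+(a),\qquad R=Q/I,\qquad M=Q/J .
\]
We show that $\Burch(R)=3$, that $M$ is Golod, and that $\krank(\syz_4^RM)=1$.

The monomials $a/x$, $a/y$, $a/z$ lie in $I:\n$, while $a\notin\n I$. So the monomial ideal $\BI(\vp)$ contains no variable. Thus $\BI(\vp)=\n^2$ and $\Burch(R)=3$.

The minimal resolution of $Q/J^2$ has the modules $Q(-4)^6$, $Q(-6)^8$, $Q(-8)^3$ in positive homological degrees. Since $J^2:a=\n$, there is an exact sequence $0\to k(-5)\to Q/J^2\to R\to0$. In the resulting mapping cone, the copy of $Q(-8)$ in homological degree $4$ must cancel, and no other cancellation is possible for degree reasons. So the minimal $Q$-free resolution $X$ of $R$ has
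\[
X_1=Q(-4)^6\oplus Q(-5),\qquad X_2=Q(-6)^{11},\qquad X_3=Q(-7)^3\oplus Q(-8)^2 .
\]
In particular, $\soc R$ lies in degrees $4$ and $5$. The minimal $Q$-free resolution $Y$ of $M$ is a Koszul complex, with $Y_j$ generated in degree $2j$.

We use Burke's resolution \cite{Bur}, recalled in \cite[Section 1]{DM}. It is an $R$-free resolution of $M$ whose term in homological degree $n$ is
\[
\bigoplus R\otimes X_{i_1}\otimes\dots\otimes X_{i_p}\otimes Y_j ,
\]
summed over all $p\geq0$ and $i_1,\dots,i_p\geq1$ with $i_1+\dots+i_p+p+j=n$. Its ranks are the coefficients of the right-hand side of the Golod equality. Its differential is a signed sum of the differentials of $X$ and $Y$ and of $A_\infty$ operations, which can be chosen homogeneous. Because $X$ and $Y$ have length $3$, the only operations that can be nonzero are
\begin{gather*}
X_1\otimes X_1\to X_2,\qquad X_1\otimes X_2\to X_3,\qquad X_2\otimes X_1\to X_3,\\
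X_i\otimes Y_j\to Y_{i+j},\qquad X_1\otimes X_1\otimes Y_0\to Y_3 .
\end{gather*}
In each case every generator of the source has larger degree than every generator of the target. So the resolution is minimal, and $M$ is Golod.

Now $\bar F_3$ comes from $Y_3$, $X_1\otimes Y_1$, and $X_2\otimes Y_0$, so it is generated in degrees at least $6$. Hence the socle of $\syz_4^RM\subseteq\bar F_3$ lies in degrees at least $10$. On the other hand, $\bar F_4$ comes from
\[
X_1\otimes Y_2,\qquad X_2\otimes Y_1,\qquad X_3\otimes Y_0,\qquad X_1\otimes X_1\otimes Y_0 .
\]
It has exactly one generator of degree at least $10$, given by $Q(-5)\otimes Q(-5)$ in the last summand. By \ref{chu:krank}, $\krank(\syz_4^RM)\leq1$. Theorem~\ref{thm:golod} and Lemma~\ref{lem:constant} give equality, whereas $\binom32=3$.
\end{example}

\end{document}
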